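\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\T{{\mathbf T}}
\def\A{{\mathbf A}}
\def\E{{\mathbb E}}
\def\H{{\mathcal H}}
\def\Fav{F_{\rm av}}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp threshold for scattering under partial confinement]{The sharp threshold for scattering in $\Sigma$ for nonlinear Schr\"odinger equation under partial harmonic confinement}
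\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy-subcritical defocusing Schr\"odinger equation with nonlinearity $|u|^{2\si}u$, harmonically confined in $n$ directions and free in $k$ directions. We prove that wave operators exist in the weighted energy space $\Sigma$, and that small data scatter in $\Sigma$, if and only if $\si>1/k$ and $\si\ge 2/(k+2)$. For the short range powers $1/k<\si<2/(k+2)$, generic Cauchy data fail to scatter in $\Sigma$, and generic asymptotic states are not attained. The expected threshold $1/k$ is thus the wrong one in $\Sigma$ when $k\ge3$. These negative results include the equation without potential.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Let $d=n+k$, with $n\ge0$ and $k\ge1$, and consider
\begin{equation}\label{eq:NLSP}
 i\d_tu=Hu+\lambda F(u),\qquad F(u)=|u|^{2\si}u,\qquad (x,y)\in\R^n\times\R^k,
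\end{equation}
where
\[
 H=H_x-\tfrac12\Delta_y,\qquad H_x=-\tfrac12\Delta_x+\tfrac12|x|^2.
\]
If $n=0$, the variable $x$ is absent and $H_x=0$. \emph{Throughout the paper, $\si>0$, and $\si<2/(d-2)$ if $d\ge3$.} We write $\|\cdot\|$ for the $L^2$ norm, and define $\Sigma$ by
\[
 \|f\|_\Sigma^2=\|f\|^2+\|xf\|^2+\|yf\|^2+\|\nabla_{x,y}f\|^2.
\]
For $\lambda>0$, each $u_0\in\Sigma$ generates a global solution $u\in C(\R;\Sigma)$, with conserved mass and conserved energy $\<Hu,u\>+\frac{\lambda}{\si+1}\|u\|_{L^{2\si+2}}^{2\si+2}$; see \cite[Proposition~1.4]{ACD} and \cite{Caz}. We say that $u$ \emph{scatters in $\Sigma$} to $u_+$ if
\[
 \|e^{itH}u(t)-u_+\|_\Sigma\longrightarrow0\quad\text{as }t\to+\infty.
\]
Negative times are deduced by complex conjugation. Scattering in $\Sigma$ requires $\|J(t)u(t)\|$ to remain bounded, where
\[
 J(t)=y+it\nabla_y=e^{-itH}ye^{itH}.
\]

Antonelli, Carles and Drumond Silva \cite[Theorem~1.5]{ACD} obtained wave operators and small data scattering in $\Sigma$ for $n\ge1$, under the assumption
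\begin{equation}\label{eq:old}
 \si>\frac{2d}{d+2}\,\frac1k.
\end{equation}
They also proved that all data scatter in $\Sigma$ when $\lambda>0$, $n=1$, $d\le4$ and $\si>2/k$. For both statements they expected the true lower bound to be the short range condition $\si>1/k$. We find the optimal range in the first statement, and show that neither statement extends to all $\si>1/k$ when $k\ge3$.

\subsection{A quick review of earlier results}

Suppose first that $n=0$. Wave operators and small data scattering in $\Sigma$ are due to Cazenave and Weissler \cite{CW} for $\si>\max(1/k,2/(k+2))$; see also \cite{GOV}. The endpoint $\si=2/(k+2)$, $k\ge3$, is due to Nakanishi and Ozawa \cite{NO}. For $\lambda>0$, all data scatter in $\Sigma$ if $\si$ is at least the Strauss exponent $(2-k+\sqrt{k^2+12k+4})/(4k)$; see \cite{Caz}. For every $\si>1/k$, they scatter in the weaker norms of $L^2$ \cite{TY} and $H^1$ \cite{BGTV}.

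In the focusing case, small standing waves show that $2/(k+2)$ cannot be lowered (see e.g.\ \cite{BFGV}). In the defocusing case, we know of no earlier example of a short range solution with datum in $\Sigma$ which fails to scatter in $\Sigma$. The closest negative results concern the regularity of the scattering maps. Lee \cite{Lee} limits their smoothness on $L^2$. Guo, Shen, Wu and Yang \cite{GSWY} show that the final state problem on $\R^3$ is not uniformly continuous for scaling supercritical weights of order less than one.

For $n\ge1$, the large data theorem of \cite{ACD} has been extended to general one-dimensional confinements \cite{CG}, and to the endpoint $\si=2/k$ for $(n,k)=(1,2)$ \cite{CGGLS} and $(n,k)=(1,1)$ \cite{MSZZZ}. Modified scattering for $k=\si=1$ is proved in \cite{HT}. For small data, \eqref{eq:old} is still the assumption made in the recent paper \cite{KL}.

\subsection{Heuristics}

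A solution which varies slowly in $y$ and lies in the ground state of $H_x$ follows the equation without potential on $\R^k$. The scaling $b\mapsto L^{-1/\si}b(t/L^2,y/L)$ of that equation multiplies $\|yb(0)\|$ by $L^{1+k/2-1/\si}$. If $\si<2/(k+2)$, a fully nonlinear solution therefore costs almost nothing in $\Sigma$ when $L$ is large.

One rescaled solution does no harm, since $\|Jb\|$ shrinks by the same factor. However, we shall see that the ratio $\|J(t)b(t)\|/\|yb(0)\|$ can be arbitrarily large. Many copies of such a solution, launched with different velocities, separate before they interact, and their squared norms add up. Their number can be chosen so that the total datum is small while the total output is large.

\subsection{Main results}

The relevant condition is
\begin{equation}\label{eq:sharp}
 \si>\frac1k\ \text{ if }k\le2,\qquad \si\ge\frac2{k+2}\ \text{ if }k\ge3.
\end{equation}

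\begin{theorem}\label{theo:wave}
Let $n\ge1$, $\lambda\in\C$, and assume \eqref{eq:sharp}.\\
$\bullet$ \emph{Existence of wave operators.} For every $u_+\in\Sigma$, there are $T$ and a solution $u\in C([T,\infty);\Sigma)$ of \eqref{eq:NLSP} which scatters in $\Sigma$ to $u_+$. Any two such solutions coincide for large $t$.\\
$\bullet$ \emph{Small data scattering.} If $\|u_0\|_\Sigma$ is small enough, then \eqref{eq:NLSP} has a solution $u\in C(\R;\Sigma)$ with $u(0)=u_0$, and $u$ scatters in $\Sigma$.
\end{theorem}

\begin{theorem}\label{theo:failure}
Let $n\ge0$, $k\ge3$, $\lambda>0$, and
\begin{equation}\label{eq:gap}
 \frac1k<\si<\frac2{k+2}.
\end{equation}
$\bullet$ \emph{Failure of asymptotic completeness.} For all $u_0$ in a dense $G_\delta$ subset of $\Sigma$, the solution of \eqref{eq:NLSP} satisfies
\[
 \limsup_{t\to+\infty}\|J(t)u(t)\|=+\infty.
\]
In particular, there are arbitrarily small data which do not scatter in $\Sigma$.\\
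$\bullet$ \emph{Nonexistence of wave operators.} For all $u_+$ in a dense $G_\delta$ subset of $\Sigma$, and all $T$, there is no solution $u\in C([T,\infty);\Sigma)$ such that $e^{itH}u(t)$ is bounded in $\Sigma$ and converges weakly to $u_+$.
\end{theorem}

For $\si\le1/k$, no nonzero solution scatters in $\Sigma$ (Proposition~\ref{prop:long}). Using \cite{CW,NO} when $n=0$, we obtain a complete classification.

\begin{corollary}
Let $n\ge0$, $k\ge1$ and $\lambda>0$. The following are equivalent:
\begin{itemize}
\item condition \eqref{eq:sharp} holds;
\item for every $u_+\in\Sigma$, some solution scatters in $\Sigma$ to $u_+$;
\item all sufficiently small data scatter in $\Sigma$;
\item the set of data which scatter in $\Sigma$ is not meager.
\end{itemize}
\end{corollary}

\begin{remark}[Comparison with \eqref{eq:old}]
The range \eqref{eq:sharp} is strictly larger whenever $d\ge3$ and $n\ge1$. For $d=3$, the lower bound drops from $3/5$ to $1/2$ if $n=1$, and from $6/5$ to $1$ if $n=2$. Three confined directions are allowed as soon as $d\ge5$, instead of $d\ge7$. For $n\ge4$, no energy-subcritical power satisfies \eqref{eq:sharp}, so the exclusion of this case in \cite{ACD} cannot be removed.
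\end{remark}

\begin{remark}[Weaker topologies, and what remains open]
Theorem~\ref{theo:failure} concerns the weight $y$. For $n=0$, the solutions in its first part do scatter in $H^1$, by \cite{BGTV}. For all $n$, the states in its second part are attained in the energy norm (Proposition~\ref{prop:energy}). Two questions are not settled here. One is large data scattering in $\Sigma$ for the powers $\si\le2/k$ satisfying \eqref{eq:sharp}, beyond the cases quoted above. The other is scattering in the energy norm under \eqref{eq:gap} when $n\ge1$.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:stri} contains weighted Strichartz estimates with different exponents in $x$ and $y$, and Section~\ref{sec:wave} deduces Theorem~\ref{theo:wave}. The amplification of $\|Jb\|$ on $\R^k$ is proved in Section~\ref{sec:ampli}. Section~\ref{sec:average} provides the averaging lemma which links \eqref{eq:NLSP} to the equation on $\R^k$. The two parts of Theorem~\ref{theo:failure} are proved in Sections~\ref{sec:ac} and \ref{sec:nowave}. The appendix treats long range powers and the energy norm.

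\section{Global in time weighted Strichartz estimates}\label{sec:stri}

In this section and the next, we work under the assumptions of Theorem~\ref{theo:wave}.

\begin{lemma}
There exist $2\le p\le q<\infty$, with $p>2\si$, such that
\begin{equation}\label{eq:exp}
 n\Big(\frac12-\frac1p\Big)+k\Big(\frac12-\frac1q\Big)\le1,\qquad
 \si\Big(\frac np+\frac kq\Big)<1,\qquad
 k\si\Big(1-\frac1q\Big)\ge1.
\end{equation}
\end{lemma}

\begin{proof}
If $k\ge3$, then $\si<1$. Take $p=2$ and $q=2k/(k-2)$. The last two conditions become $(d-2)\si<2$ and $(k+2)\si\ge2$.

If $k=2$, then $1/2<\si<2/n$. For $\si<1$, take $p=2$ and $q$ large. For $\si\ge1$, we have $n=1$, and we take $p=q=6$.

If $k=1$, then $\si>1$, which forces $n\le2$. For $n=1$, take $p=q$ large. For $n=2$, we have $\si<2$, and we take $p=4$ and $q$ large.
\end{proof}

Fix such a pair, and set
\[
 \frac1\rho=\frac12-\frac\si p,\qquad \frac1r=\frac12-\frac\si q,\qquad
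 \alpha=\frac{k\si}q,\qquad \beta=\frac{n\si}p,\qquad \nu=\frac{1-\alpha}2.
\]
Then $2<r\le\rho<\infty$ and $\alpha+\beta<1$. Let $Z=L^\rho_xL^r_y$ and $Z'=L^{\rho'}_xL^{r'}_y$. For an interval $I$, put
\[
 \|u\|_{S_0(I)}=\|\<t\>^{-\nu}u\|_{L^2(I;Z)},\qquad
 \|u\|_{S(I)}=\|u\|_{L^\infty(I;L^2)}+\|u\|_{S_0(I)}.
\]
We write $\mathcal D_{t_0}G(t)=\int_{t_0}^te^{-i(t-s)H}G(s)\,ds$, where $t_0$ is a point of $I$ or an endpoint, possibly infinite.

\begin{proposition}\label{prop:stri}
Uniformly in $I$ and $t_0$, we have $\|e^{-itH}f\|_{S(I)}\lesssim\|f\|$ and
\[
 \|\mathcal D_{t_0}(G_1+G_2)\|_{S(I)}\lesssim\|G_1\|_{L^1(I;L^2)}+\|\<t\>^\nu G_2\|_{L^2(I;Z')}.
\]
\end{proposition}

\begin{proof}
Since $\rho'\le r\le\rho$, Minkowski's inequality and Mehler's formula give
\[
 \|e^{-itH_x}f\|_{Z}\le\|e^{-itH_x}f\|_{L^r_yL^\rho_x}
 \lesssim|\sin t|^{-\beta}\|f\|_{L^r_yL^{\rho'}_x}
 \le|\sin t|^{-\beta}\|f\|_{L^{\rho'}_xL^r_y}.
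\]
Combining this with free dispersion in $y$, we get $\|e^{-itH}\|_{Z'\to Z}\lesssim|t|^{-\alpha}|\sin t|^{-\beta}$. Consider the symmetric kernel, of Stein--Weiss type,
\[
 K(t,s)=\<t\>^{-\nu}|t-s|^{-\alpha}|\sin(t-s)|^{-\beta}\<s\>^{-\nu}.
\]
Cut $\R$ into intervals of length $\pi$ centered at the points $t+\pi j$. As $\alpha>0$ and $\alpha+\beta<1$,
\[
 \int_\R K(t,s)\<s\>^{-1/2}ds\lesssim\<t\>^{-\nu}\sum_{j\in\Z}\<j\>^{-\alpha}\<t+\pi j\>^{-1+\alpha/2}
 \lesssim\<t\>^{-\nu-\alpha/2}=\<t\>^{-1/2}.
\]
By Schur's test, $K$ is bounded on $L^2(\R)$. This proves the $S_0$ bound for $\mathcal D_{t_0}G_2$, and the same bound for the integral over all $s$. The $TT^*$ argument then gives the homogeneous estimate and its dual, and the dual estimate bounds $\mathcal D_{t_0}G_2$ in $L^\infty L^2$. The bound for $G_1$ follows from the homogeneous estimate and Minkowski's inequality.
\end{proof}

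\section{Wave operators and small data scattering}\label{sec:wave}

\subsection{Vector fields}

We use the vector fields of \cite[Lemma~4.1]{ACD}, gathered as
\[
 \A(t)=\big({\rm Id},\ x\sin t-i\cos t\,\nabla_x,\ x\cos t+i\sin t\,\nabla_x,\ -i\nabla_y,\ J(t)\big).
\]
They satisfy $\A(t)=e^{-itH}\A(0)e^{itH}$, so $\|\A(t)f\|=\|e^{itH}f\|_\Sigma$. They also satisfy $|\A F(u)|\lesssim|u|^{2\si}|\A u|$ pointwise.

Let $p,q\in[2,\infty)$ be any exponents such that $s_1=n(\frac12-\frac1p)$ and $s_2=k(\frac12-\frac1q)$ obey $s_1+s_2\le1$. Sobolev's inequality in $y$, Minkowski's inequality, and Sobolev's inequality in $x$ yield
\[
 \|f\|_{L^p_xL^q_y}\lesssim\big\||\nabla_x|^{s_1}|\nabla_y|^{s_2}f\big\|
 \le\|f\|^{1-s_1-s_2}\|\nabla_xf\|^{s_1}\|\nabla_yf\|^{s_2}.
\]
In particular $H^1\subset Z$. Applying this to $f$ and to $e^{-i|y|^2/(2t)}f$, we obtain
\begin{equation}\label{eq:GN}
 \|f\|_{L^p_xL^q_y}\lesssim\<t\>^{-s_2}\|e^{itH}f\|_\Sigma.
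\end{equation}
For the pair fixed in Section~\ref{sec:stri}, the last condition in \eqref{eq:exp} means that $\si s_2\ge\nu$.

\begin{lemma}\label{lem:pot}
Let $\phi\in\mathcal S(\R^d)$ and $I\subset[T,\infty)$, with $T\ge1$. Suppose that $\|e^{itH}u(t)-\phi\|_\Sigma\le\eps$ on $I$, and that $|G|\le|u|^{2\si}|f|$. Then
\[
 \|\mathcal D_{t_0}G\|_{S(I)}\le C\eps^{2\si}\|f\|_{S_0(I)}+C_\phi T^{1-k\si}\|f\|_{L^\infty(I;L^2)},
\]
with $C$ independent of $\phi$. If $\phi=0$, the last term is absent and $I$ is arbitrary.
\end{lemma}

\begin{proof}
Write $G=G_1+G_2$, with $|G_1|\lesssim|e^{-itH}\phi|^{2\si}|f|$ and $|G_2|\lesssim|u-e^{-itH}\phi|^{2\si}|f|$. For $G_1$, we use $\|e^{-itH}\phi\|_{L^\infty}\le C_\phi t^{-k/2}$ and $k\si>1$. For $G_2$, H\"older's inequality and \eqref{eq:GN} give $\|G_2(t)\|_{Z'}\lesssim\eps^{2\si}\<t\>^{-2\nu}\|f(t)\|_Z$. Now apply Proposition~\ref{prop:stri}.
\end{proof}

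\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem~\ref{theo:wave}]
Let $u_+\in\Sigma$ and $\eps>0$. Choose $\phi\in\mathcal S$ with $\|u_+-\phi\|_\Sigma\le\eps$. Take $T$ so large that $\|\A e^{-itH}u_+\|_{S_0(I)}\le\eps$, where $I=[T,\infty)$. By weak lower semicontinuity, the set
\[
 X=\{u\ ;\ \|\A(u-e^{-itH}u_+)\|_{S(I)}\le\eps\}
\]
is complete for the distance $\|u-\tilde u\|_{S(I)}$ (Kato's method, see \cite{Caz}). Let $\Phi(u)=e^{-itH}u_+-i\lambda\mathcal D_\infty F(u)$. For $u,\tilde u\in X$, Lemma~\ref{lem:pot} gives
\begin{align*}
 \|\A(\Phi(u)-e^{-itH}u_+)\|_{S(I)}&\le C\eps^{2\si+1}+C_\phi T^{1-k\si}(\|u_+\|_\Sigma+\eps),\\
 \|\Phi(u)-\Phi(\tilde u)\|_{S(I)}&\le\big(C\eps^{2\si}+C_\phi T^{1-k\si}\big)\|u-\tilde u\|_{S(I)}.
\end{align*}
Taking $\eps$ small and then $T$ large, we see that $\Phi$ is a contraction of $X$. For its fixed point, $\A F(u)=G_1+G_2$ with finite norms in Proposition~\ref{prop:stri}. That proposition, used on subintervals, shows that $e^{itH}u(t)$ is continuous in $\Sigma$ and tends to $u_+$.

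Let $u,\tilde u$ be any two solutions which scatter in $\Sigma$ to $u_+$. They belong to $S([T,T'])$ for finite $T'$, since $H^1\subset Z$. For $T$ large, Lemma~\ref{lem:pot} with $t_0=T'$ gives
\[
 \|u-\tilde u\|_{S([T,T'])}\le C\|u(T')-\tilde u(T')\|+\tfrac12\|u-\tilde u\|_{S([T,T'])}.
\]
Letting $T'\to\infty$ proves uniqueness.

For small data, take $\phi=0$ and $I=\R$. The same estimates show that $u\mapsto e^{-itH}u_0-i\lambda\mathcal D_0F(u)$ is a contraction of $\{\|\A u\|_{S(\R)}\le\eps\}$ when $\|u_0\|_\Sigma\ll\eps\ll1$. As before, $e^{itH}u(t)$ is continuous in $\Sigma$ and satisfies the Cauchy criterion at infinity.
\end{proof}

\section{Unbounded amplification without potential}\label{sec:ampli}

In Sections~\ref{sec:ampli}--\ref{sec:nowave} we assume \eqref{eq:gap}. Multiplying $u$ by a constant, we take $\lambda=1$. Since $k\ge3$ and $(d-2)\si<2$, we have
\[
 2\si<1,\qquad 1<k\si<2,\qquad n\si<2.
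\]
For $\gamma>0$, consider
\begin{equation}\label{eq:NLS}
 i\d_tb+\tfrac12\Delta b=\gamma F(b),\qquad b(0)=b_0,\qquad y\in\R^k.
\end{equation}
Set $r_0=2\si+2$ and $2/q_0=k(1/2-1/r_0)$. We recall Tsutsumi's theorem \cite{Ts}: each $b_0\in L^2$ generates a global solution in $C(\R;L^2)\cap L^{q_0}_{\rm loc}(\R;L^{r_0})$. It is unique in this class on every interval, and depends continuously on $b_0$.

\begin{proposition}\label{prop:ampli}
There is no constant $A$ such that
\begin{equation}\label{eq:A}
 \|J(t)b(t)\|\le A\|yb_0\|\qquad\text{for all }t>0\text{ and all }b_0\in C_c^\infty(\R^k).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:A} holds. We may assume $\gamma=1$ and $A\ge1$. By continuity of the flow in $L^2$ and lower semicontinuity, \eqref{eq:A} extends to all $b_0\in\Sigma(\R^k)$.

\smallskip
\noindent{\bf Step 1: starting from a positive time.} By the pseudo-conformal law \cite{GV},
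\[
 \frac d{dt}\Big(\|Jb\|^2+\frac{2t^2}{\si+1}\|b\|_{L^{2\si+2}}^{2\si+2}\Big)
 =\frac{2(2-k\si)t}{\si+1}\|b\|_{L^{2\si+2}}^{2\si+2}\ge0\qquad(t\ge0).
\]
So $\|yb_0\|^2$ is at most the value of the differentiated quantity at any positive time. Fix $s_0<-2$, and write
\[
 b(t,y)=c\,t^{-k/2}e^{i|y|^2/(2t)}v(-1/t,y/t),\qquad c^{2\si}=|s_0|^{2-k\si}.
\]
Then $v=v(s,Y)$ solves
\begin{equation}\label{eq:v}
 i\d_sv+\tfrac12\Delta v=g(s)F(v),\qquad g(s)=(s_0/s)^{2-k\si}.
\end{equation}
Since \eqref{eq:NLS} can be solved backward, $v(s_0)$ is an arbitrary element of $\Sigma(\R^k)$. Using the above monotonicity up to $t=-1/s_0$, we deduce from \eqref{eq:A} that
\begin{equation}\label{eq:vbound}
 \|\nabla v(s)\|^2\le A^2\Big(\|\nabla v(s_0)\|^2+2\|v(s_0)\|_{L^{2\si+2}}^{2\si+2}\Big),\qquad s_0\le s<0.
\end{equation}

\smallskip
\noindent{\bf Step 2: transfer to the circle.} Let $\T=\R/2\pi\Z$. Let $\phi\in C([s_0,-1];H^1(\T))$ solve the one-dimensional version of \eqref{eq:v}, with $\phi(s_0,Y)=\sin Y$. This solution exists and is unique, because $H^1(\T)\subset L^\infty$ and its energy $e(s)$ satisfies $e'\le(g'/g)e$. It is odd, and $\int_\T|\phi|^2=\pi$. We claim that
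\begin{equation}\label{eq:circle}
 \int_\T|\d_Y\phi(s)|^2\le4\pi A^2,\qquad s_0\le s\le-1.
\end{equation}

Let $Q_R=[-R,R]^k$. Choose $0\le\chi_R\le1$ smooth, equal to $1$ on $Q_R$, supported in $Q_{R+1}$, with derivatives bounded uniformly in $R$. The function $a=\chi_R(Y)\phi(s,Y_1)$ solves \eqref{eq:v} up to the error
\[
 \d_1\chi_R\,\d_Y\phi+\tfrac12\phi\,\Delta\chi_R+g\,(\chi_R-\chi_R^{2\si+1})F(\phi).
\]
This error is supported in $Q_{R+1}\setminus Q_R$, and is $O(R^{(k-1)/2})$ in $L^2$, with a constant depending on $s_0$. Let $v$ be the exact solution with $v(s_0)=a(s_0)$. Since $2\si\le1$, we have $|\theta^{2\si}-1|\le|\theta-1|$ for $\theta\ge0$, and so
\[
 \big|\IM\big((F(v)-F(a))\overline{(v-a)}\big)\big|
 \le\big||v|^{2\si}-|a|^{2\si}\big|\,|a|\,|v-a|\le|a|^{2\si}|v-a|^2.
\]
As $a$ is bounded uniformly in $R$, Gronwall's lemma gives $\|v-a\|=O(R^{(k-1)/2})$ on $[s_0,-1]$.

The right side of \eqref{eq:vbound} is at most $2A^2|Q_R|+O(R^{k-1})$. In the inequality $\|v(\cdot+he_1)-v\|^2\le h^2\|\nabla v\|^2$, divide by $|Q_R|$ and let $R\to\infty$. We get
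\[
 \frac1{2\pi}\int_\T|\phi(s,Y+h)-\phi(s,Y)|^2dY\le2A^2h^2,
\]
which proves \eqref{eq:circle}.

\smallskip
\noindent{\bf Step 3: momentum balance.} For every smooth real $\psi$ on $\T$,
\begin{equation}\label{eq:momentum}
 \frac d{ds}\int_\T\psi\IM(\bar\phi\,\d_Y\phi)
 =\int_\T\Big(\psi'|\d_Y\phi|^2-\frac14\psi'''|\phi|^2\Big)+\frac{\si g(s)}{\si+1}\int_\T\psi'|\phi|^{2\si+2}.
\end{equation}
Since $\phi(s,0)=0$, \eqref{eq:circle} gives $|\phi|^2\le1/4$ for $|Y|\le1/(16\pi A^2)$. Take $\zeta\ge0$ smooth, of integral one, supported in this arc. Choose $\psi$ with $\psi'=1-2\pi\zeta$. By Jensen's inequality,
\[
 \int_\T\psi'|\phi|^{2\si+2}\ge2\pi\big(2^{-\si-1}-4^{-\si-1}\big)>0.
\]
Integrating \eqref{eq:momentum} over $[-2,-1]$ and using \eqref{eq:circle}, we find that $\int_{-2}^{-1}g$ is bounded in terms of $A$ and $\si$ only. But $\int_{-2}^{-1}g\ge(|s_0|/2)^{2-k\si}$, which tends to infinity as $s_0\to-\infty$.
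\end{proof}

\section{Averaging in the confined variables}\label{sec:average}

Let $\H=L^2(\R^n)$, and let $h_0>0$ be the normalized ground state of $H_x$. As in the theory of strong confinement \cite{BCM}, define
\[
 \Fav(f)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta H_x}F(e^{-i\theta H_x}f)\,d\theta,\qquad f\in\H.
\]
The integrand is $2\pi$-periodic, because $e^{-2i\pi H_x}=(-1)^n$. Since $2\si+2<2+4/n$, the local Strichartz estimates for $H_x$ give $\|e^{-i\theta H_x}f\|_{L^{2\si+2}([0,2\pi]\times\R^n)}\lesssim\|f\|_\H$. By duality,
\begin{equation}\label{eq:Fav}
\begin{gathered}
 \|\Fav(f)-\Fav(\tilde f)\|_\H\lesssim\big(\|f\|_\H+\|\tilde f\|_\H\big)^{2\si}\|f-\tilde f\|_\H,\\
 \IM\<\Fav(f),f\>_\H=0.
\end{gathered}
\end{equation}
The mean of $e^{i\theta(H_x-n/2)}$ is the projection onto $h_0$. Hence
\begin{equation}\label{eq:ground}
 \Fav(\zeta h_0)=\gamma F(\zeta)h_0\quad(\zeta\in\C),\qquad\gamma=\int h_0^{2\si+2}.
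\end{equation}
If $n=0$, then $\H=\C$, $h_0=1$ and $\Fav=F$.

The next lemma assumes only a weak bound on the energy in $x$, so there is no compactness in $\H$. Local smoothing takes its place.

\begin{lemma}\label{lem:average}
Let $\Lambda_\ell\to\infty$. Let $g,m_\ell$ be real continuous functions on $(0,\infty)$, with $m_\ell\to m$ locally uniformly. Let $w_\ell(\tau,x,z)$ be continuous in $\tau$ with values in $\Sigma$, and solve
\begin{equation}\label{eq:fast}
 i\d_\tau w_\ell=\Lambda_\ell H_xw_\ell-\tfrac12m_\ell\Delta_zw_\ell+gF(w_\ell)
\end{equation}
on intervals which exhaust $(0,\infty)$. Assume that for each compact interval $I\subset(0,\infty)$ and each ball $B\subset\R^k$, the quantity
\[
 \|w_\ell\|_{L^\infty(I;L^2(B;\H))}+\|\nabla_zw_\ell\|_{L^2(I\times B;\H)}
 +\Lambda_\ell^{-1/2}\|H_x^{1/2}w_\ell\|_{L^2(I\times B;\H)}
\]
stays bounded as $\ell\to\infty$. Then, along a subsequence, $W_\ell(\tau)=e^{i\Lambda_\ell\tau H_x}w_\ell(\tau)$ converges weakly in $L^2(B;\H)$, for every $\tau>0$ and every $B$. The limit $W$ is weakly continuous in $\tau$, and is a distributional solution of
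\begin{equation}\label{eq:limit}
 i\d_\tau W=-\tfrac12m\Delta_zW+g\Fav(W).
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be a Hermite function. Since $2\si+1<2$, we have $|\<F(f),h\>_\H|\le C_h\|f\|_\H^{2\si+1}$. Thus $\<W_\ell,h\>_\H$ is bounded in $L^\infty(I;L^2(B))\cap L^2(I;H^1(B))$, and its time derivative is bounded in $L^\infty(I;H^{-s}(B))$ for some $s$. The Ascoli and Aubin--Lions theorems and a diagonal extraction give the weak convergence. They also give
\begin{equation}\label{eq:low}
 \Pi_EW_\ell\to\Pi_EW\quad\text{in }L^2(I\times B;\H),\qquad\Pi_E={\bf 1}_{H_x\le E},
\end{equation}
for each $E$. It remains to pass to the limit in the nonlinear term. For $n=0$, \eqref{eq:low} suffices. Let $n\ge1$.

\smallskip
\noindent{\bf Step 1: local smoothing.} We recall why, if $H_xf=ef$,
\begin{equation}\label{eq:eigen}
 \|f\|_{L^2(|x|\le R)}^2\le C_R\,e^{-1/2}\|f\|_\H^2.
\end{equation}
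The virial identity with weight $a=\<x\>$ reads
\[
 \int\nabla^2a(\nabla f,\nabla\bar f)=\int\big(x\cdot\nabla a+\tfrac14\Delta^2a\big)|f|^2\lesssim e^{1/2}\|f\|_\H^2,
\]
and $\nabla^2a\ge\<x\>^{-3}$. For a cutoff $\chi\ge0$, pairing the eigenvalue equation with $\chi f$ gives $e\int\chi|f|^2\le\frac12\int\chi|\nabla f|^2+C_\chi\|f\|_\H^2$. This proves \eqref{eq:eigen}. Distinct eigenvalues differ by integers, so Parseval's identity in $\theta$ yields, for all $f\in\H$,
\begin{equation}\label{eq:smoothing}
 \int_0^{2\pi}\|e^{-i\theta H_x}(1-\Pi_E)f\|_{L^2(|x|\le R)}^2d\theta\le C_RE^{-1/2}\|f\|_\H^2.
\end{equation}

\smallskip
\noindent{\bf Step 2: high modes vanish locally in $x$.} We claim that for each $R$,
\begin{equation}\label{eq:high}
 \lim_{E\to\infty}\limsup_{\ell\to\infty}\|(1-\Pi_E)w_\ell\|_{L^2(I\times\{|x|\le R\}\times B)}=0.
\end{equation}
Choose $\eps>0$ with $(1+\eps)n\si<2$, and set $E_\ell=\Lambda_\ell^{1+\eps}$. The bound on $H_x^{1/2}w_\ell$ shows that $(1-\Pi_{E_\ell})w_\ell\to0$ in $L^2(I\times B;\H)$. The bound on $\nabla_zw_\ell$ shows that convolution in $z$ with a mollifier $\varphi_\varrho$ of width $\varrho$ changes $w_\ell$ by $O(\varrho)$ in this space. It is therefore enough to treat, for fixed $\varrho$ and uniformly in $z\in B$,
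\[
 f_\ell(\tau)=(\Pi_{E_\ell}-\Pi_E)(w_\ell*\varphi_\varrho)(\tau,\cdot,z).
\]
For $\tau$ in a neighborhood of $I$, both $w_\ell*\varphi_\varrho$ and $w_\ell*\Delta\varphi_\varrho$ are bounded in $\H$, and $F(w_\ell)*\varphi_\varrho$ is bounded in $L^{2/(2\si+1)}(\R^n)$. By Sobolev's inequality and duality, $\Pi_{E_\ell}$ maps this last space into $\H$ with norm $O(E_\ell^{n\si/2})$. Hence
\[
 \|(i\d_\tau-\Lambda_\ell H_x)f_\ell\|_\H\le C_\varrho E_\ell^{n\si/2}=o(\Lambda_\ell).
\]
On each time interval of length $2\pi/\Lambda_\ell$, the function $f_\ell$ thus differs from a solution of the homogeneous equation by $o(1)$ in $\H$, uniformly. Cover $I$ by such intervals and apply \eqref{eq:smoothing}. We obtain
\[
 \limsup_{\ell\to\infty}\int_I\|f_\ell(\tau)\|_{L^2(|x|\le R)}^2d\tau\le C_{\varrho,R}E^{-1/2},
\]
and \eqref{eq:high} follows.

\smallskip
\noindent{\bf Step 3: the nonlinear term.} For $\psi\in C_c^\infty(I\times B)$, we need the limit of
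\[
 \iint\psi\,\<F(w_\ell),e^{-i\Lambda_\ell\tau H_x}h\>_\H\,d\tau dz.
\]
H\"older's inequality bounds $|\<F(f)-F(\tilde f),h\>_\H|$ by
\[
 C_h\big(\|f\|_\H+\|\tilde f\|_\H\big)^{2\si}\Big(\|f-\tilde f\|_{L^2(|x|\le R)}+R^{-1}\|f-\tilde f\|_\H\Big).
\]
By \eqref{eq:high} and \eqref{eq:low}, we may therefore replace $w_\ell$ by $e^{-i\Lambda_\ell\tau H_x}\Pi_EW$. The error vanishes as $\ell\to\infty$, then $E\to\infty$, then $R\to\infty$. The new integrand has the form $\Theta(\tau,z;\Lambda_\ell\tau)$, with $\Theta\in L^1(I\times B;C(\T))$ independent of $\ell$. Its integral converges to that of the mean of $\Theta$ over $\T$, namely $\iint\psi\<\Fav(\Pi_EW),h\>_\H$. We conclude by letting $E\to\infty$ and using \eqref{eq:Fav}.
\end{proof}

\section{Failure of asymptotic completeness}\label{sec:ac}

\subsection{Outline of the proof}

For $M\in\N$, let
\[
 \mathcal B_M=\Big\{u_0\in\Sigma\ ;\ \sup_{t\ge0}\|J(t)u(t)\|\le M\Big\}.
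\]
By Baire's theorem, it suffices to show that each $\mathcal B_M$ is nowhere dense. (See \cite{Ha} for an earlier use of Baire's theorem to produce unbounded orbits.) Suppose instead that $\mathcal B_M$ is dense in the ball of $\Sigma$ with center $a$ and radius $\delta$. Fix a nonzero $b_0\in C_c^\infty(\R^k)$ and a compact interval $I_0\subset(0,\infty)$. Let $b(\tau,z)$ solve \eqref{eq:NLS}, with $\gamma$ given by \eqref{eq:ground}. We shall prove that
\begin{equation}\label{eq:goal}
 \frac1{|I_0|}\int_{I_0}\|J(\tau)b(\tau)\|^2d\tau\le\frac{8M^2}{\delta^2}\|zb_0\|^2.
\end{equation}
Since $b_0$ and $I_0$ are arbitrary and $\|Jb\|$ is continuous in time, this contradicts Proposition~\ref{prop:ampli}.

Below, $L\to\infty$ along the integers. Implicit constants may depend on $a,\delta,M,b_0$ and on test functions, but not on $L$.

\subsection{Superposition of many copies}

Set
\[
 \mu=L^{2/\si-k-2},\qquad N=\Big\lfloor\frac{\mu\delta^2}{4\|zb_0\|^2}\Big\rfloor,\qquad\kappa=\frac{\|zb_0\|}{2\|b_0\|}.
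\]
By \eqref{eq:gap}, $\mu\to\infty$ and $\mu\le L^{k-2}$. Choose velocities $\eta_1,\dots,\eta_N\in\R^{k-1}\times\{0\}$, for instance on a lattice, such that
\[
 \kappa L^2\le|\eta_j|\le2\kappa L^2,\qquad|\eta_i-\eta_j|\ge D:=cL^2N^{-1/(k-1)}\quad(i\ne j),
\]
with $c>0$ independent of $L$. Note that $D\gtrsim L$. For $\psi,\tilde\psi\in C_c^\infty(\R^k)$ and arbitrary translations $\zeta_j$, integration by parts gives, for each $j$,
\begin{equation}\label{eq:ortho}
 \sum_{i\ne j}\big|\<e^{i\eta_i\cdot z}\psi(z-\zeta_i),e^{i\eta_j\cdot z}\tilde\psi(z-\zeta_j)\>\big|
 \lesssim\sum_{i\ne j}|\eta_i-\eta_j|^{-k}\lesssim D^{-k}.
\end{equation}
Define
\[
 f_L(x,y)=L^{-1/\si}h_0(x)\,b_0(y/L)\sum_{j=1}^Ne^{i\eta_j\cdot y/L}.
\]
By \eqref{eq:ortho},
\[
 \|f_L\|_\Sigma^2\le\frac N\mu\Big(\|zb_0\|^2+4\kappa^2\|b_0\|^2+o(1)\Big)\le\frac{\delta^2}2+o(1).
\]
The two main terms come from $yf_L$ and $\nabla_yf_L$. We can thus find $a_L\to a$ in $\Sigma$ such that $a_L+f_L\in\mathcal B_M$.

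Let $u$ be the solution with datum $a_L+f_L$. Its energy is bounded independently of $L$, so $\|yu(t)\|\le M+t\|\nabla_yu(t)\|\lesssim1+t$. The function $U(\tau,x,z)=L^{1/\si}u(L^2\tau,x,Lz)$ solves \eqref{eq:fast}, with $\Lambda=L^2$ and $m=g=1$. Writing now $J=z+i\tau\nabla_z$, we have, for $\tau\ge0$,
\begin{equation}\label{eq:U}
 \|JU\|^2\le M^2\mu,\qquad\|H_x^{1/2}U\|^2\lesssim NL^2,\qquad\|zU\|^2\lesssim N(1+L^2\tau)^2.
\end{equation}
We follow the $j$-th copy by setting
\[
 w_j(\tau,x,z)=e^{-i\eta_j\cdot z-i|\eta_j|^2\tau/2}\,U(\tau,x,z+\eta_j\tau).
\]
This function solves the same equation, and $|Jw_j|(z)=|JU|(z+\eta_j\tau)$.

Let $\E$ denote the average over $j\in\{1,\dots,N\}$, and let $\Omega_L=\R^n\times\{|z|\le\sqrt L\}$. Let $I\subset(0,\infty)$ be a compact interval. For $L$ large and $\tau\in I$, the balls $\{|z-\eta_j\tau|\le\sqrt L\}$ are disjoint and lie in $\{|z|\ge\kappa L^2\tau/2\}$. So \eqref{eq:U} implies
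\begin{gather}
 \limsup_{L\to\infty}\E\int_I\|Jw_j\|_{L^2(\Omega_L)}^2d\tau\le\frac{4M^2}{\delta^2}\|zb_0\|^2\,|I|,\label{eq:avJ}\\
 \limsup_{L\to\infty}\E\int_I\Big(\|w_j\|_{L^2(\Omega_L)}^2+L^{-2}\|H_x^{1/2}w_j\|_{L^2(\Omega_L)}^2\Big)d\tau<\infty.\label{eq:avM}
\end{gather}

\subsection{The initial layer}

Near $\tau=0$, the copies overlap with one another and with the background $a_L$. On average, this has no effect.

\begin{lemma}\label{lem:layer}
Let $h$ be a Hermite function, and let $\psi\in C_c^\infty(\{z_k\ne0\})$. Then, for all $\tau>0$,
\[
 \limsup_{L\to\infty}\E\big|\<e^{iL^2\tau H_x}w_j(\tau)-h_0b_0,\,h\psi\>\big|\le C_{h,\psi}\,\tau.
\]
\end{lemma}

\begin{proof}
Let $\Gamma(\tau)=\bigcup_j(\supp\psi+\eta_j\tau)$. On this set $|z|\ge\kappa L^2\tau-C$. Also $|z|\ge|z_k|\ge c>0$ there, because the last coordinate of each $\eta_j$ is zero. Hence $|z|\gtrsim1+L^2\tau$ on $\Gamma(\tau)$, and \eqref{eq:U} gives
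\[
 \|U(\tau)\|_{L^2(\R^n\times\Gamma(\tau))}^2\lesssim N,\qquad\tau\ge0.
\]
Consider any sum $\Psi=\sum_j\omega_je^{i\eta_j\cdot z}\psi(z-\eta_j\tau)$ with $|\omega_j|=1$. By \eqref{eq:ortho}, $\|\Psi\|^2\lesssim N$. Counting the supports which contain a given point, we also get
\[
 \|\Psi\|_{L^\infty}\lesssim\min\Big(N,\big(1+(D\tau)^{-1}\big)^{k-1}\Big)\lesssim1+N(1+L^2\tau)^{1-k}.
\]
For a suitable choice of the phases $\omega_j$, H\"older's inequality yields
\begin{align*}
 \sum_j|\<F(w_j),h\psi\>|=\<F(U),h\Psi\>
 &\lesssim\|U\|_{L^2(\R^n\times\Gamma(\tau))}^{2\si+1}\|\Psi\|^{1-2\si}\|\Psi\|_{L^\infty}^{2\si}\\
 &\lesssim N\|\Psi\|_{L^\infty}^{2\si}.
\end{align*}
In the same way, by the Cauchy--Schwarz inequality, $\sum_j|\<w_j,h\Delta\psi\>|\lesssim N$. Therefore $c_j(\tau)=\<e^{iL^2\tau H_x}w_j(\tau),h\psi\>$ satisfies
\[
 \E|c_j'(\tau)|\lesssim1+N^{2\si}(1+L^2\tau)^{-2\si(k-1)}.
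\]
Since $\si>1/k$ and $k\ge3$, we have $2\si(k-1)>1$. The integral of the last term over $(0,\infty)$ is thus
\[
 O(N^{2\si}L^{-2})=O(L^{2-2\si(k+2)})=o(1).
\]

It remains to evaluate $c_j(0)$. By \eqref{eq:ortho}, $f_L$ contributes $\<h_0b_0,h\psi\>+o(1)$, uniformly in $j$. The squared norm of $L^{1/\si}a_L(x,Lz)$ in $L^2(|z|\ge c)$ is at most
\[
 c^{-2}\mu\|ya_L\|_{L^2(|y|\ge cL)}^2=o(N).
\]
Pairing with $h\Psi$ as above, we see that the average modulus of the contribution of $a_L$ is $o(1)$.
\end{proof}

\subsection{Selection of one copy, and conclusion}

We use an elementary fact. Let $X_{i,L}(j)\ge0$, $i\in\N$, satisfy $\limsup_L\E X_{i,L}\le C_i$, and let $\eps_i>0$ satisfy $\sum\eps_i<1$. Then there are indices $j(L)$ such that
\[
 \limsup_{L\to\infty}X_{i,L}(j(L))\le C_i/\eps_i\qquad\text{for every }i.
\]
Indeed, for fixed $l$ and large $L$, Markov's inequality provides one $j$ with $X_{i,L}(j)\le(C_i+1/l)/\eps_i$ for all $i\le l$. We then let $l$ increase slowly with $L$.

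We apply this fact to the following countable family of bounds:
\begin{itemize}
\item \eqref{eq:avJ} for $I=I_0$, with weight $1/2$;
\item \eqref{eq:avJ} and \eqref{eq:avM} for $I=[1/l,l]$, $l\ge2$;
\item Lemma~\ref{lem:layer} for $\tau=4^{-l}$, with weight $\eps_{h,\psi}2^{-l}$. Here $h$ runs through the Hermite basis, and $\psi$ through a countable subset of $C_c^\infty(\{z_k\ne0\})$ which is dense in $L^2(\R^k)$.
\end{itemize}
The weights in the last two items are chosen with sum less than $1/2$. Let $w=w_{j(L)}$.

For a cutoff $0\le\chi\in C_c^\infty(\R^k)$ equal to $1$ near the origin, and $R\ge1$, local conservation of mass reads
\[
 \frac d{d\tau}\int\chi\Big(\frac z{R\tau}\Big)|w|^2
 =-\frac1{R\tau^2}\int(\nabla\chi)\Big(\frac z{R\tau}\Big)\cdot\RE(\bar w\,Jw).
\]
With the selected bounds, this gives $\limsup_L\sup_{\tau\in I}\int\chi(z/R\tau)|w|^2\le C_I$, where $C_I$ does not depend on $R$. Moreover $\tau|\nabla_zw|\le|Jw|+|z||w|$. So Lemma~\ref{lem:average} applies. The limit $W$ solves \eqref{eq:limit} with $m=g=1$, and satisfies
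\begin{gather}
 W\in L^\infty_{\rm loc}((0,\infty);L^2(\R^d)),\qquad JW\in L^2_{\rm loc}((0,\infty);L^2(\R^d)),\notag\\
 \int_{I_0}\|JW\|^2d\tau\le\frac{8M^2}{\delta^2}\|zb_0\|^2\,|I_0|,\label{eq:WJ}\\
 |\<W(4^{-l})-h_0b_0,h\psi\>|\le C'_{h,\psi}2^{-l}.\label{eq:W0}
\end{gather}

We now identify $W$. The Gagliardo--Nirenberg inequality, applied to $e^{-i|z|^2/(2\tau)}W$, gives
\[
 \|W\|_{L^{r_0}(\R^k;\H)}\lesssim\|W\|^{1-2/q_0}\big(\|JW\|/\tau\big)^{2/q_0}.
\]
Hence $W\in L^{q_0}_{\rm loc}((0,\infty);L^{r_0}(\R^k;\H))$. Since $k\si<2$, $\Fav(W)$ lies locally in the dual space, and $W$ satisfies Duhamel's formula.

The proof of Tsutsumi's theorem uses only Strichartz estimates, which hold for $\H$-valued functions, and the two properties \eqref{eq:Fav}. The theorem therefore applies to \eqref{eq:limit}. Thus $W$ is the restriction to $(0,\infty)$ of a global solution in $C(\R;L^2)\cap L^{q_0}_{\rm loc}(\R;L^{r_0}(\R^k;\H))$. By \eqref{eq:W0}, $W(0)=h_0b_0$. By \eqref{eq:ground} and uniqueness, $W=h_0b$. Then \eqref{eq:WJ} is exactly \eqref{eq:goal}, and the first part of Theorem~\ref{theo:failure} is proved.

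\section{Nonexistence of wave operators}\label{sec:nowave}

The mechanism here is the small dispersion norm inflation of Christ, Colliander and Tao \cite{CCT}, placed at $t=+\infty$; compare \cite{GSWY}. Lemma~\ref{lem:average} allows us to use it around an arbitrary asymptotic state, with no uniqueness assumption.

Write $\widehat f=\mathcal F_yf$ for the unitary Fourier transform in $y$. For a solution $u$ of \eqref{eq:NLSP}, set
\begin{equation}\label{eq:defv}
 v(t,x,Y)=(it)^{k/2}e^{-it|Y|^2/2}u(t,x,tY)
 =e^{-itH_x}\mathcal F_y\big(e^{i|y|^2/(2t)}e^{itH}u(t)\big).
\end{equation}
Then $\|\nabla_Yv\|=\|Ju\|$, and
\begin{equation}\label{eq:eqv}
 i\d_tv=H_xv-\frac1{2t^2}\Delta_Yv+\lambda t^{-k\si}F(v).
\end{equation}

Let $\mathcal C_M$ be the set of $u_+\in\Sigma$ for which some solution $u\in C([M,\infty);\Sigma)$ satisfies $\sup_{t\ge M}\|e^{itH}u(t)\|_\Sigma\le M$ and $e^{itH}u(t)\rightharpoonup u_+$. It suffices to show that $\mathcal C_M$ is nowhere dense for each $M\ge1$. Suppose that it is dense in the ball with center $a$ and radius $\delta$.

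Fix a real nonzero $\varphi\in C_c^\infty(\R^k)$ with $\|\nabla\varphi\|<\delta$. Let $\eps\to0$ along a sequence, and put
\[
 (S_\eps f)(x,z)=\eps^{(k-2)/2}f(x,\eps z).
\]
Define $f_\eps$ by $S_\eps\widehat f_\eps=h_0\varphi$. Then $\|f_\eps\|_\Sigma\to\|\nabla\varphi\|$, so there are $a_\eps\to a$ in $\Sigma$ with $a_\eps+f_\eps\in\mathcal C_M$. Take a corresponding solution, and let $v$ be given by \eqref{eq:defv}. Define $\Lambda$ by $\Lambda^{k\si-1}=\eps^{-(k-2)\si}$. By \eqref{eq:gap},
\[
 (\Lambda\eps^2)^{k\si-1}=\eps^{(k+2)\si-2}\longrightarrow\infty.
\]
For $\tau\ge M/\Lambda$, the function $w_\eps(\tau)=S_\eps v(\Lambda\tau)$ solves \eqref{eq:fast} with
\[
 m_\eps(\tau)=(\Lambda\eps^2\tau^2)^{-1}\longrightarrow0,\qquad g(\tau)=\tau^{-k\si}.
\]
Uniformly in $\tau$, we have $\|\nabla_zw_\eps\|\le M$ and $\|H_x^{1/2}w_\eps\|^2\le M^2\eps^{-2}=o(\Lambda)$. Hardy's inequality gives $\||z|^{-1}w_\eps\|\lesssim M$. Lemma~\ref{lem:average} therefore yields a limit $W$ such that
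\begin{equation}\label{eq:ODE}
 i\d_\tau W=\tau^{-k\si}\Fav(W),\qquad\|\nabla_zW(\tau)\|\le M\quad(\tau>0).
\end{equation}

To find the behavior of $W$ at infinity, let $h$ be a Hermite function and $\psi\in C_c^\infty(\R^k)$. Integrating \eqref{eq:fast} from $\tau$ to $+\infty$, we get
\[
 \big|\<e^{i\Lambda\tau H_x}w_\eps(\tau)-h_0\varphi-S_\eps\widehat a_\eps,\,h\psi\>\big|
 \lesssim(\Lambda\eps^2\tau)^{-1}+\tau^{1-k\si}.
\]
By Hardy's inequality again,
\[
 \|S_\eps\widehat a_\eps\|_{L^2(|z|\le R)}\le R\,\big\||Y|^{-1}\widehat a_\eps\big\|_{L^2(|Y|\le R\eps)}\longrightarrow0.
\]
Hence $\<W(\tau)-h_0\varphi,h\psi\>\to0$ as $\tau\to\infty$.

For almost every $z$, \eqref{eq:ODE} is an ordinary differential equation in $\H$, autonomous in the variable $s=\tau^{1-k\si}/(k\si-1)$. By \eqref{eq:Fav}, it is locally Lipschitz and preserves the norm. So $W$ has a limit as $s\to0$, almost everywhere and in $L^2_{\rm loc}(\R^k;\H)$, and this limit is $h_0\varphi$. Uniqueness and \eqref{eq:ground} give $W=h_0\varphi\,e^{i\gamma s|\varphi|^{2\si}}$. Consequently,
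\[
 \|\nabla_zW\|^2=\|\nabla\varphi\|^2+(2\si\gamma s)^2\big\||\varphi|^{2\si}\nabla\varphi\big\|^2.
\]
This tends to infinity as $\tau\to0$, which contradicts \eqref{eq:ODE}. The proof of Theorem~\ref{theo:failure} is complete.

\appendix

\section{Long range powers, and the energy norm}

The first statement makes the formal argument of \cite[Appendix~A]{ACD} rigorous for scattering in $\Sigma$. The method goes back to \cite{Ba} and its predecessors.

\begin{proposition}\label{prop:long}
Let $\lambda\in\R\setminus\{0\}$ and $\si\le1/k$. If a solution $u\in C([T,\infty);\Sigma)$ scatters in $\Sigma$, then $u=0$.
\end{proposition}

\begin{proof}
Let $f=\widehat u_+$. By \eqref{eq:defv}, $e^{itH_x}v(t)\to f$ for the norm $\|\cdot\|+\|\nabla_Y\cdot\|+\|H_x^{1/2}\cdot\|$. This norm is preserved by $e^{-itH_x}$ and controls the $L^{2\si+2}$ norm. So \eqref{eq:eqv} gives
\[
 i\frac d{dt}\<e^{itH_x}v,f\>=O(t^{-2})+\lambda t^{-k\si}\Big(\|e^{-itH_x}f\|_{L^{2\si+2}}^{2\si+2}+o(1)\Big).
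\]
If $f\ne0$, the norm on the right is a positive, continuous, periodic function of $t$, hence bounded below. The right side then has an unbounded primitive, while the left side has a bounded one. Thus $u_+=0$, and $u=0$ by conservation of mass.
\end{proof}

The second statement adapts the compactness argument of Nakanishi \cite{Na}. Let $\mathcal E$ be the energy space, with $\|f\|_{\mathcal E}^2=\|f\|^2+\<Hf,f\>$.

\begin{proposition}\label{prop:energy}
Under the assumptions of Theorem~\ref{theo:failure}, for every $u_+\in\Sigma$ there is a distributional solution $u\in L^\infty(\R;\mathcal E)$ of \eqref{eq:NLSP} such that $\|e^{itH}u(t)-u_+\|_{\mathcal E}\to0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Let $u_\ell$ be the solution with $u_\ell(\ell)=e^{-i\ell H}u_+$. By \eqref{eq:GN} with $p=q=2\si+2$, its potential energy at time $\ell$ tends to zero. Hence $\sup_t\|u_\ell(t)\|_{\mathcal E}\le\|u_+\|_{\mathcal E}+o(1)$. By Ascoli's theorem, a subsequence converges at each time, weakly in $\mathcal E$ and strongly in $L^2_{\rm loc}$. The limit $u$ is a solution, and $\|u(t)\|_{\mathcal E}\le\|u_+\|_{\mathcal E}$.

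For $\phi\in\mathcal S$, we have
\[
 |\<F(u_\ell),e^{-itH}\phi\>|\le\|u_+\|^{2\si+1}\|e^{-itH}\phi\|_{L^{2/(1-2\si)}}\lesssim t^{-k\si}.
\]
Integrating over $[t,\ell]$ and letting $\ell\to\infty$, we get $|\<e^{itH}u(t)-u_+,\phi\>|\lesssim t^{1-k\si}$. So $e^{itH}u(t)\rightharpoonup u_+$ in $\mathcal E$, and the bound on the norms makes the convergence strong.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} P.~Antonelli, R.~Carles, and J.~Drumond Silva, \emph{Scattering for nonlinear Schr\"odinger equation under partial harmonic confinement}, Comm. Math. Phys., 334 (2015), pp.~367--396; arXiv:1310.1352.

\bibitem{Ba} J.~E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys., 25 (1984), pp.~3270--3273.

\bibitem{BFGV} J.~Bellazzini, L.~Forcella, V.~Georgiev, and N.~Visciglia, \emph{Pseudoconformal characterizations of scattering in weighted Sobolev spaces for non-scaling-invariant mass-subcritical NLS}, arXiv:2611.14390.

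\bibitem{BCM} N.~Ben Abdallah, F.~Castella, and F.~M\'ehats, \emph{Time averaging for the strongly confined nonlinear Schr\"odinger equation, using almost periodicity}, J. Differential Equations, 245 (2008), pp.~154--200.

\bibitem{BGTV} N.~Burq, V.~Georgiev, N.~Tzvetkov, and N.~Visciglia, \emph{$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$}, Ann. Henri Poincar\'e, 24 (2023), pp.~1355--1376.

\bibitem{CG} R.~Carles and C.~Gallo, \emph{Scattering for the nonlinear Schr\"odinger equation with a general one-dimensional confinement}, J. Math. Phys., 56 (2015); arXiv:1502.00994.

\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics, vol.~10, 2003.

\bibitem{CW} T.~Cazenave and F.~B. Weissler, \emph{Rapidly decaying solutions of the nonlinear Schr\"odinger equation}, Comm. Math. Phys., 147 (1992), pp.~75--100.

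\bibitem{CGGLS} X.~Cheng, C.-Y. Guo, Z.~Guo, X.~Liao, and J.~Shen, \emph{Scattering of the three-dimensional cubic nonlinear Schr\"odinger equation with partial harmonic potentials}, arXiv:2105.02515.

\bibitem{CCT} M.~Christ, J.~Colliander, and T.~Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{GOV} J.~Ginibre, T.~Ozawa, and G.~Velo, \emph{On the existence of the wave operators for a class of nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor., 60 (1994), pp.~211--239.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal., 32 (1979), pp.~33--71.

\bibitem{GSWY} Y.~Guo, J.~Shen, Y.~Wu, and C.~Yang, \emph{Global theory for NLS in the weighted spaces II: final data problem}, arXiv:2609.37785.

\bibitem{Ha} Z.~Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal., 211 (2014), pp.~929--964.

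\bibitem{HT} Z.~Hani and L.~Thomann, \emph{Asymptotic behavior of the nonlinear Schr\"odinger equation with harmonic trapping}, Comm. Pure Appl. Math., 69 (2016), pp.~1727--1776.

\bibitem{KL} P.~Kumar and L.~Li, \emph{An inverse scattering problem for the nonlinear Schr\"odinger equation under partial harmonic confinement}, arXiv:2609.30806.

\bibitem{Lee} G.~E. Lee, \emph{Breakdown of regularity of scattering for mass-subcritical NLS}, arXiv:1909.06032.

\bibitem{MSZZZ} Z.~Ma, Y.~Song, R.~Zhang, Z.~Zhao, and J.~Zheng, \emph{On scattering for two-dimensional quintic Schr\"odinger equation under partial harmonic confinement}, arXiv:2409.09789.

\bibitem{Na} K.~Nakanishi, \emph{Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal., 32 (2001), pp.~1265--1271.

\bibitem{NO} K.~Nakanishi and T.~Ozawa, \emph{Remarks on scattering for nonlinear Schr\"odinger equations}, NoDEA Nonlinear Differential Equations Appl., 9 (2002), pp.~45--68.

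\bibitem{Ts} Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac., 30 (1987), pp.~115--125.

\bibitem{TY} Y.~Tsutsumi and K.~Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc., 11 (1984), pp.~186--188.

\end{thebibliography}

\end{document}
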